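# Matrix Completion Outerbounds and the Inseparability of Parallel Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadambe and Jafar showed that parallel Gaussian interference channels are not separable. They found a singularity condition that limits a 3 user channel to one degree of freedom, and two such carriers that together have 3/2 degrees of freedom per carrier. We give a simpler proof of both results. Every converse follows from one observation: the sum degrees of freedom are at most the rank of any matrix that agrees with the channel matrix on and above the diagonal. The proof needs no genie, no noise reduction and no prior result on interference channels. At no extra cost, it gives a $K$ user channel with two carriers on which separate coding achieves 1 degree of freedom per carrier and joint coding achieves exactly $K/2$.

## I. Introduction

A frequency-selective or time-varying wireless channel is commonly modeled as a set of parallel Gaussian subchannels, or carriers. It is called separable if its sum capacity is reached by dividing the power among the carriers and using an independent code on each. Point-to-point, multiple access and broadcast channels have this property. Cadambe and Jafar [1], [2] proved that interference channels do not, and that separate coding can even lose degrees of freedom. Sankar et al. [3] found inseparable channels with two users, although with two users and non-zero gains no degrees of freedom are lost.

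The proof in [1] combines a repetition scheme with two different converses.

- **The single-carrier converse** gives a codeword to one receiver, reduces the noise at another, lets two transmitters cooperate, and then invokes the degrees of freedom of the two user MIMO interference channel [4]. The shortest alternative we know, also in [1], lets one receiver imitate the other two. This is quick for gains $\pm1$, but it still needs noise reduction for general gains.
- **The bound of 3/2 for joint coding** is a separate argument, which adds up two user outerbounds over all pairs of users [5], [6].

A more symmetric counterexample is given in [2] (see [7, Sec. III-B]). Stotz and Bölcskei [8] recover inseparability through information dimension.

In this paper both converses are replaced by one lemma, whose proof is a single identity. Each application consists of writing down a matrix of low rank. Instead of enhancing one receiver until it can imitate the others, we keep all the outputs with their original noise and change the gains below the diagonal. Several noisy copies of one signal still form a channel of rank one, so noise levels never have to be compared.

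The lemma has close precedents. Running several decoders in succession at one observer goes back to Sato [9] and Carleial [5]. It underlies the multiple access outerbounds of [1] and the Dynamic-MAC Lemma of [10]. The closest work is that of Tuninetti [11], who derives a general outerbound from side information and the chain rule. She notes that its Gaussian sum rate form allows arbitrary gains below the diagonal, and evaluates it for upper triangles of rank one by choosing a noise correlation. Our lemma can be deduced from her bound and is not tighter. What we add is the formulation by rank, its direct proof, and its use for all the converses at once. The repetition scheme is that of [1], [2], extended to $K$ users in [12].

As a byproduct, the counterexample works for every $K\ge3$, with a gap of 1 versus $K/2$. We are not aware of an earlier example with this gap for $K>3$.

We begin with the model and the single-carrier result.

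## II. The Gaussian Interference Channel

There are $K$ users and $M$ carriers. On carrier $m$ at time $n$,

$$Y^{[m]}(n)=H^{[m]}X^{[m]}(n)+Z^{[m]}(n),$$

where $H^{[m]}=(h^{[m]}_{i,j})$ is a fixed, known $K\times K$ matrix with non-zero entries. Transmitter $j$ controls entry $j$ of each $X^{[m]}$, and receiver $i$ sees entry $i$ of each $Y^{[m]}$. The noise entries are i.i.d. $\mathcal{CN}(0,1)$. (For real signals, halve every rate below.) When $M=1$ we omit the superscript.

The messages $W_1,\dots,W_K$ are independent and uniform. Transmitter $j$ maps $W_j$ to a codeword of length $N$, subject to the total power constraint

$$\frac1N\sum_{n,m}E\|X^{[m]}(n)\|^2\le \mathrm{SNR}.$$

Receiver $i$ decodes $W_i$, whose rate per carrier is $\log|W_i|/(MN)$. The sum capacity $C_\Sigma(\mathrm{SNR})$ is the supremum of the sum rates at which the probability that some receiver errs can be made to vanish. The channel has $d$ degrees of freedom per carrier if $C_\Sigma=d\log \mathrm{SNR}+o(\log\mathrm{SNR})$.

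We use one standard fact [13]. The point-to-point channel $V=GX+Z$, with white unit noise and average power $\mathrm{SNR}$, has capacity

$$\max_{Q\succeq0,\ \operatorname{tr}Q\le \mathrm{SNR}}\log\det(I+GQG^\dagger)\ \le\ \log\det(I+\mathrm{SNR}\,GG^\dagger). \tag{1}$$

The inequality holds because $Q\preceq \mathrm{SNR}\cdot I$. The right side is the sum of $\log(1+\sigma^2\,\mathrm{SNR})$ over the non-zero singular values $\sigma$ of $G$, so it equals $\operatorname{rank}(G)\log\mathrm{SNR}+O(1)$.

Call a $K\times K$ matrix $G$ a *completion* of $H$ if $g_{i,j}=h_{i,j}$ whenever $j\ge i$.

**Lemma 1.** *Let $G^{[m]}$ be a completion of $H^{[m]}$ for each $m$, and let $G=\operatorname{diag}(G^{[1]},\dots,G^{[M]})$. Then*

$$M\,C_\Sigma(\mathrm{SNR})\le\log\det(I+\mathrm{SNR}\,GG^\dagger)=\operatorname{rank}(G)\log\mathrm{SNR}+O(1).$$

*Proof.* Take any code. With the same inputs and the same noise, put $V^{[m]}=G^{[m]}X^{[m]}+Z^{[m]}$. At every time and on every carrier,

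$$Y_i^{[m]}=V_i^{[m]}+\sum_{j<i}\big(h^{[m]}_{i,j}-g^{[m]}_{i,j}\big)X_j^{[m]}. \tag{2}$$

So $V$ and $W_1,\dots,W_{i-1}$ determine everything that receiver $i$ sees. An observer of $V$ can therefore run the decoders $1,\dots,K$ in order, substituting its earlier estimates into (2). By induction on $i$, it recovers every message whenever all $K$ receivers are correct.

The code is thus a point-to-point code for $V=GX+Z$, with message $(W_1,\dots,W_K)$, the same power and no larger error probability. Now apply (1). ∎

The following is Theorem 1 of [1], with the error term sharpened to $O(1)$.

**Theorem 1.** *Let $K=3$ and $M=1$. If $h_{i,j}/h_{i,i}=h_{k,j}/h_{k,i}$ for some distinct $i,j,k$, then*

$$C_\Sigma(\mathrm{SNR})=\log\mathrm{SNR}+O(1).$$

*Proof.* User 1 alone achieves $\log(1+|h_{1,1}|^2\mathrm{SNR})$. For the converse, number the users so that $(k,i,j)=(1,2,3)$. The hypothesis becomes $h_{2,2}/h_{1,2}=h_{2,3}/h_{1,3}$, so

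$$G=\begin{bmatrix}1\\ h_{2,3}/h_{1,3}\\ h_{3,3}/h_{1,3}\end{bmatrix}\begin{bmatrix}h_{1,1}&h_{1,2}&h_{1,3}\end{bmatrix}$$

is a completion of $H$ of rank one. Apply Lemma 1. ∎

## III. The Parallel Gaussian Interference Channel

Write $C^{[m]}_\Sigma$ for the sum capacity of carrier $m$ used by itself. The best sum rate per carrier under separate coding is

$$C_{\rm sep}(\mathrm{SNR})=\sup_{\sum_m \mathrm{SNR}_m\le \mathrm{SNR}}\ \frac1M\sum_{m=1}^M C_\Sigma^{[m]}(\mathrm{SNR}_m),$$

and separability means that $C_{\rm sep}=C_\Sigma$.

Let $H$ be the $K\times K$ matrix with $1$ on and above the diagonal and $-1$ below it. Take two carriers, $H^{[1]}=H$ and $H^{[2]}=H^T$. For $K=3$,

$$H^{[1]}=\begin{bmatrix}1&1&1\\-1&1&1\\-1&-1&1\end{bmatrix},\qquad H^{[2]}=\begin{bmatrix}1&-1&-1\\1&1&-1\\1&1&1\end{bmatrix}.$$

Up to negating the input and output of user 2, this 3 user case is the example described in [7, Sec. III-B]. We verify three properties for general $K$.

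1. *Separate coding achieves exactly 1 degree of freedom per carrier.* The all-ones matrix $J$ is a completion of $H$, and $H^T$ is $H$ with the users numbered backwards. The only non-zero singular value of $J$ is $K$. By Lemma 1, each carrier has sum capacity at most $\log(1+K^2\mathrm{SNR})$ under any power allocation. A single user achieves $\log(1+\mathrm{SNR}/2)$ on each carrier.

2. *Joint coding achieves at least $K/2$.* Each user $j$ takes a point-to-point codeword $U_j$ of power $\mathrm{SNR}/K$ and sends $U_j/\sqrt2$ on both carriers. Since $H+H^T=2I$,
$$\frac{Y_i^{[1]}+Y_i^{[2]}}{\sqrt2}=U_i+\frac{Z_i^{[1]}+Z_i^{[2]}}{\sqrt2}.$$
This is an interference-free channel with unit noise, so
$$C_\Sigma(\mathrm{SNR})\ge\frac K2\log\Big(1+\frac{\mathrm{SNR}}K\Big). \tag{3}$$

3. *Joint coding achieves at most $K/2$.* Complete $H$ by $J$, which has rank 1. Complete $H^T$ by changing its bottom left entry to $-1$. The last row is then the negative of the first, so this completion has rank at most $K-1$. The ranks add up to at most $K$, and Lemma 1 gives $2C_\Sigma\le K\log\mathrm{SNR}+O(1)$.

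These properties prove the following theorem. The case $K=3$ is the main result of [1].

**Theorem 2.** *For every $K\ge3$ there is a $K$ user Gaussian interference channel with two carriers and all gains $\pm1$ for which*

$$C_{\rm sep}(\mathrm{SNR})=\log\mathrm{SNR}+O(1),\qquad C_\Sigma(\mathrm{SNR})=\frac K2\log\mathrm{SNR}+O(1).$$

*In particular, parallel Gaussian interference channels are not always separable.*

The lemma also shows where the gap comes from. Each carrier has a completion of rank one, but the two carriers need opposite orderings of the users. Under separate coding the observer may choose an ordering for each carrier. Under joint coding one ordering must serve both.

The gap cannot be larger. With non-zero gains, one user alone has 1 degree of freedom per carrier, and $K$ users have at most $K/2$ [6], [14].

## IV. Completion Outerbounds in Two Examples

Neither theorem depends on this section. It shows that the same argument covers the particular channel of [1] and the comparison at finite SNR.

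*Example 1:* The counterexample in [1] is

$$H^{[1]}=\begin{bmatrix}1&1&1\\1&1&1\\1&1&-1\end{bmatrix},\qquad H^{[2]}=\begin{bmatrix}-1&1&1\\1&-1&1\\1&1&1\end{bmatrix}.$$

All cross gains are 1, so the hypothesis of Theorem 1 asks only for a direct gain equal to 1. Both carriers have one, so separate coding achieves 1 degree of freedom per carrier.

Since $H^{[1]}-H^{[2]}=\operatorname{diag}(2,2,-2)$, repeating the inputs and subtracting the outputs gives (3) with $K=3$. For the converse, replace the last rows by $(-1,-1,-1)$ and $(-1,1,1)$ respectively. These completions have ranks 1 and 2, so the channel has exactly 3/2 degrees of freedom per carrier.

*Example 2:* The channel of Theorem 2 is inseparable at every $\mathrm{SNR}>0$, as is known for $K=3$ [2], [7]. Consider carrier 1 alone with power $P$. Following Sato [9], give all receivers the same noise $Z_1$. This changes no individual receiver's error probability, so by the union bound a reliable code stays reliable. The observer in Lemma 1 makes no use of the independence of the noises.

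With $G=J$, every entry of $V$ now equals $X_1+\dots+X_K+Z_1$. The inputs are independent, so this signal has time-averaged variance at most $1+P$. Fano's inequality and the Gaussian entropy bound give $C^{[1]}_\Sigma(P)\le\log(1+P)$, which a single user achieves. The same holds for carrier 2, so by concavity and (3),

$$C_{\rm sep}(\mathrm{SNR})=\log\Big(1+\frac{\mathrm{SNR}}2\Big)<\frac K2\log\Big(1+\frac{\mathrm{SNR}}K\Big)\le C_\Sigma(\mathrm{SNR}).$$

The strict inequality holds because $t\log(1+\mathrm{SNR}/t)$ is strictly increasing in $t>0$.

## V. Conclusion

A code for an interference channel is also a point-to-point code for every completion of its channel matrix. This one fact gives the singularity condition of [1], the limit on separate coding and the matching outerbound for joint coding. Applied to a triangular sign matrix and its transpose, it shows that two carriers suffice for joint coding to gain the largest possible factor, $K/2$.
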